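\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A short proof of the finiteness of de Rham cohomology\\ of dagger spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\an}{\mathrm{an}}
\renewcommand{\proofname}{\normalfont\scshape Proof}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Grosse-Kl\"onne's finiteness theorem for the de Rham
cohomology of smooth dagger spaces. The semi-stable case follows from a
computation on annuli and the compactness argument of Cartan and Serre. The
general case follows by moving the branch locus of an alteration with small
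translations of a torus. Finiteness of Monsky--Washnitzer cohomology is
obtained as a consequence.
\end{abstract}

\begin{center}{\bf Introduction}\end{center}

Throughout, $R$ is a complete discrete valuation ring of mixed characteristic,
with uniformizer $\pi$, fraction field $k$ and residue field $\bar k$. A power
series converging on the closed unit disc need not have a primitive converging
there, and so rigid spaces with boundary usually have infinite dimensional de
Rham cohomology. Monsky and Washnitzer \cite{mw} removed this defect by
admitting only overconvergent functions. The spaces glued from algebras of such
functions are the dagger spaces of \cite{gkdag}. We give a new proof of the
following theorem of Grosse-Kl\"onne \cite[Theorem A]{gkfin}.

\medskip\noindent
{\bf Theorem A} (= Theorem \ref{main}). {\it Suppose given a smooth
quasi-compact $k$-dagger space $X$, a quasi-compact open subspace $U$ and a
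closed subspace $Z$. Put $T=X-(U\cup Z)$. Then $\dim_kH^q_{dR}(T)<\infty$ for
all $q$.}

\medskip
Applied to tubes in a polydisc, it yields:

\medskip\noindent
{\bf Corollary B} (= Corollary \ref{rigid}). {\it The rigid cohomology of every
$\bar k$-scheme of finite type is finite dimensional.}

\medskip
The proof in \cite{gkfin} starts from the finiteness of Monsky--Washnitzer
cohomology, due to Berthelot \cite{bert} and Mebkhout \cite{meb}. It reaches
Theorem A by inductions on the dimension. These pass through singular spaces,
and require $\mathcal D$-modules, cohomology with supports, Gysin maps, trace
maps for proper morphisms and a blow-up sequence. The approximation theorems of
Elkik and Bosch and the independence of the dagger structure enter as well.
Vezzani \cite{vez} later gave a motivic proof of finiteness, valid also for
non-discrete valuations. There the geometric reductions are contained in
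Ayoub's theorem \cite{ayoub} that rigid analytic motives are generated by smooth
projective varieties. For the rigid cohomology of smooth $\bar k$-varieties, with
coefficients, a recent preprint of Qin \cite{qin} gives a functional analytic
proof within the six-functor formalism of analytic stacks.

We keep two inputs of \cite{gkfin}: de Jong's alterations and, when
$Z\neq\emptyset$, resolution of singularities. Each is used in one place. We
use none of the machinery listed in the previous paragraph and no result of
\cite{gkfin}, and we assume no finiteness theorem for any cohomology theory.
The analytic part of the argument is the following statement about Berkovich
spaces.

\medskip\noindent
{\bf Theorem C} (see Theorem \ref{constr}). {\it Let $(V,D)$ be a proper
strictly semi-stable pair over $R$. Let $\tau$ be the map from $(V-D)^{\an}$ to
a polyhedron given by the valuations of local equations of the components of
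$D$. Then $R^q\tau_*\Omega^\bullet$ is constant of finite rank on each open
face.}

\medskip
Section 0 expresses $H^*_{dR}(T)$ as the cohomology of a subset of a smooth
Berkovich space. Section 1 shows that a compact subset has finite dimensional
cohomology as soon as all its classes extend to one fixed neighbourhood. In
section 2 we prove Theorem C. Constancy on faces is a computation on annuli,
and it forces the classes on a fibre of $\tau$ to extend over an open star, so
that finiteness comes for free. In section 3 we write $T$, locally, as a
retract of a subset of a torus which is stable under small translations. An
alteration shows that restriction to the complement of some hypersurface has
finite rank. The same then holds for the small translates of this hypersurface,
and these have no common point. An induction on the cohomological degree ends
the proof. The hypersurface itself is never studied, which is why no cohomology
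of singular spaces is needed.

Several ingredients are borrowed. The use of germs is due to Berkovich
\cite{beret}, \cite{berint}; see \cite{martin} for finiteness theorems for
their \'etale cohomology. Section 1 is a variant of the method of Cartan--Serre
\cite{cs} and Kiehl \cite{kiend}. The map $\tau$ comes from the theory of
skeleta \cite{bersk}, \cite{grw}. The product decomposition of tubes is a form
of Berthelot's fibration theorem, and together with the computation on annuli
it also underlies \cite[Theorem C]{gkfin}. Alterations and traces were first
applied to these questions in \cite{bert}, and induction on the degree is
familiar from cohomological descent (compare \cite{tsu}). What seems to be new
is the deduction of finiteness from constancy on faces, and the use of
translations in place of an induction on the dimension.

\addtocounter{section}{-1}
\section{Dagger spaces and germs}

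\begin{para}\label{germs}
As in \cite{gkfin}, dagger spaces are quasi-separated. Analytic spaces are
separated strictly $k$-analytic spaces in the sense of \cite{berbook},
\cite{beret}. They are locally compact, and smooth ones have no boundary by
definition. Affinoid domains are strictly affinoid, and a \emph{compact domain}
is a finite union of affinoid domains.

For a locally closed subset $T$ of a smooth analytic space $M$ put
\[
H^q(T)=\mathbb H^q(T,\Omega^\bullet_M|_T),
\]
where $|_T$ is the topological inverse image. This is contravariant in the pair
$(M,T)$, and it is unchanged if $M$ is replaced by an open neighbourhood of
$T$. For an analytic domain $N\subset M$ we write $H^q_{dR}(N)$ for the de Rham
cohomology of the corresponding rigid space, with no overconvergence imposed.
Besides topological proper base change we use the following standard facts; see
\cite[1.3.6, \S1.6]{beret} for (a) and \cite[II.4, II.5]{god} for (b) and (c).
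\begin{itemize}
\item[(a)] If $N\subset M$ is open, then $H^q(N)=H^q_{dR}(N)$.
\item[(b)] The cohomology of a sheaf on a compact subset of $M$ is the direct
limit of its cohomology on the neighbourhoods of that subset.
\item[(c)] A locally finite covering of $T$ by closed subsets $T_i$ gives a
spectral sequence
\[
\prod_{i_0<\dots<i_a}H^c(T_{i_0}\cap\dots\cap T_{i_a})\ \Longrightarrow\ H^{a+c}(T).
\]
\end{itemize}
\end{para}

\begin{lem}\label{compare}
Let $X,U,Z,T$ be as in Theorem A, with $X$ affinoid. There are a smooth
analytic space $M$, compact domains $U_1\subset X_1\subset M$ and a closed
subset $Z_1\subset M$ such that
\begin{itemize}
\item[(1)] $H^*_{dR}(T)\cong H^*(X_1-(U_1\cup Z_1))$;
\item[(2)] near any $y\in M$ we have $Z_1=\{t_1\cdots t_r=0\}$, for some $r\ge0$
and analytic functions $t_i$ whose differentials are linearly independent at $y$.
\end{itemize}
\end{lem}

\begin{proof}
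Embed $X$ in a dagger unit polydisc with coordinates $x_i$. Finite systems of
equations for $X$ and $Z$ converge on a polydisc of some radius $\rho>1$. For
$\rho$ close to $1$, those of $X$ define a regular affinoid algebra $A$. Let
$M_0\subset\mathcal M(A)$ be the smooth open subspace where all $|x_i|<\rho$, and
let $Z_0\subset M_0$ be the zero set of the equations of $Z$. Every quasi-compact
open $Y\subset X$ determines a compact domain $Y_0\subset M_0$. Put
$T_0=X_0-(U_0\cup Z_0)$.

Let $Y=\{|f_1|,\dots,|f_s|\le|f_0|\}$ be a rational subdomain of $X$. The
affinoid domains $\{|x_i|\le\eta,\ |f_j|\le\eta|f_0|\}$, for $\eta$ decreasing
to $1$, form a fundamental system of neighbourhoods of $Y_0$. Hence
$\Omega^j_{M_0}|_{Y_0}$ has global sections $\Omega^j_X(Y)$ and no higher
cohomology. The sheaf $\Omega^j_X$ on $Y$ has no higher cohomology either
\cite[3.1]{gkdag}. Now $T_0$ is open in $X_0$ and is a countable union of
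compact sets, so it has a locally finite covering by such domains $Y_0$. A
compact subset of $T_0$ meets only finitely many of them, so the corresponding
$Y$ cover $T$ admissibly. The same \v Cech--de Rham complex therefore computes
$H^*_{dR}(T)$ and $H^*(T_0)$.

Discard the connected components of $\Spec A$ on which the equations of $Z$
vanish. The ring $A$ is regular, excellent and of characteristic zero. By
resolution of singularities \cite[Theorem 1.1.11]{tem} there is a projective
morphism $S\to\Spec A$, with $S$ regular, which is an isomorphism outside the
zero set of these equations and turns this set into a divisor with strict
normal crossings. Let $M,X_1,U_1,Z_1$ be the preimages of $M_0,X_0,U_0,Z_0$ in
$S^{\an}$. Since $M\to M_0$ is proper, $M$ has no boundary and $X_1,U_1$ are
compact domains. As $k$ has characteristic zero, $M$ and the intersections of
the components of the divisor are smooth, which gives (2). Finally
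$M-Z_1\cong M_0-Z_0$ gives (1).
\end{proof}

\section{A finiteness criterion}

\begin{para}\label{compact}
A linear map of $k$-Banach spaces is \emph{compact} if it is a norm limit of
continuous maps of finite rank. Since $k$ is discretely valued, closed subspaces
of Banach spaces have closed complements \cite[10.5]{schn}. So a map between
closed subspaces induced by a compact map is again compact.

Let $A'$ and $A$ be affinoid domains in a smooth analytic space $M$, with $A'$
in the topological interior of $A$. As $M$ has no boundary, $\mathcal O(A)$ has
affinoid generators of supremum norm $<1$ on $A'$ \cite[\S2.5]{berbook}.
Truncating power series in these generators shows that
$\mathcal O(A)\to\mathcal O(A')$ is compact. So is $\Omega^j(A)\to\Omega^j(A')$,
because $\Omega^j(A)$ is a finite projective module.
\end{para}

\begin{pro}\label{criterion}
Let $M$ be a smooth analytic space and $K\subset M$ a compact subset with a
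countable fundamental system of neighbourhoods. If $H^q(M)\to H^q(K)$ is
surjective, then $H^q(K)$ is finite dimensional.
\end{pro}

\begin{proof}
Choose finite families $\mathcal A_0,\mathcal A_1,\dots$ of affinoid domains as
follows. The interiors of the members of $\mathcal A_n$ cover $K$; each member
of $\mathcal A_{n+1}$ lies in the interior of a member of $\mathcal A_n$; and
the unions $N_n=\bigcup\mathcal A_n$ form a fundamental system of neighbourhoods
of $K$. The total \v Cech--de Rham complex $C_n$ of $\mathcal A_n$ consists of
Banach spaces and computes $H^*_{dR}(N_n)$. The refinement maps $C_n\to C_{n+1}$
are compact by \ref{compact}, and $H^q(K)=\varinjlim H^q(C_n)$ by
\ref{germs}(a),(b).

Let $F_n\subset C_n^q$ be the space of cocycles and $u:F_0\to F_1$ the compact
refinement map. By hypothesis $F_0\to H^q(K)$ is surjective. For $n\ge1$ consider
the Banach space
\[
B_n=\{(z,w)\in F_1\times C_n^{q-1}:\ z\text{ has image }dw\text{ in }C_n^q\}
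\]
and its projection $p_n:B_n\to F_1$. The kernel of $F_1\to H^q(K)$ is
$\bigcup_np_n(B_n)$. Hence
\[
F_1=\bigcup_n\bigl(u(F_0)+p_n(B_n)\bigr).
\]
By Baire's theorem, for some $n$ the map $(u,p_n):F_0\oplus B_n\to F_1$ has
non-meagre image. By the open mapping theorem it is surjective. Surjectivity of
a map of Banach spaces survives small perturbations, so $(u',p_n)$ is surjective
for some $u'$ of finite rank. Thus $F_1/p_n(B_n)$ is finite dimensional, and
$H^q(K)$ is a quotient of it.
\end{proof}

\section{De Rham cohomology of a semi-stable pair}

\begin{lem}\label{annuli}
Let $B$ be a smooth separated rigid space, and let $A'\subset A$ be non-empty
open annuli centred at $0$. Then $H^*_{dR}(B\times A)\to H^*_{dR}(B\times A')$ is
bijective.
\end{lem}

\begin{proof}
By the \v Cech spectral sequence we may take $B$ affinoid. Then $B\times A$ is
quasi-Stein, so global forms compute its cohomology \cite{kiab}. Such a form is
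a convergent series
\[
\omega=\sum_{n\in\mathbb Z}x^n\Bigl(\alpha_n+\frac{dx}{x}\wedge\beta_n\Bigr),
\qquad\alpha_n,\beta_n\in\Omega^\bullet(B).
\]
The series $h\omega=\sum_{n\ne0}n^{-1}x^n\beta_n$ converges too, because $A$ is
open and $|n^{-1}|$ grows at most polynomially. We have
$(dh+hd)\omega=\omega-\alpha_0-\frac{dx}x\wedge\beta_0$. So the inclusion of the
subcomplex $\Omega^\bullet(B)\oplus\frac{dx}x\wedge\Omega^\bullet(B)$ is a
quasi-isomorphism, for $A$ and likewise for $A'$.
\end{proof}

\begin{para}\label{pair}
Let $(V,D)$ be a strictly semi-stable pair over $R$ in the sense of
\cite[6.3]{dejong}, with $V$ proper. The divisor $D$ contains the closed fibre.
Let $D_i$, $i\in I$, be its irreducible components, and let $I_0\subset I$ index
those of the closed fibre. We need only the following local description
(\cite[2.16, 6.4]{dejong}; see also \cite[\S3]{grw}). The scheme $V$ is covered
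by \emph{charts}: affine open subsets with an \'etale map to
\[
S_L=\Spec R[x_l:l\in L]\Big/\Bigl(\prod_{l\in L\cap I_0}x_l-\pi\Bigr)
\]
for some finite set $L$, such that $D_i$ is cut out by $x_i$ if $i\in I\cap L$
and misses the chart if $i\in I-L$. A finite intersection of charts is again a
chart, by restriction of one of the \'etale maps.

Let $W=(V-D)^{\an}$, a smooth analytic space. For $w\in W$ define $\tau_i(w)$ by
$|x_i(w)|=|\pi|^{\tau_i(w)}$, where $x_i$ is any local equation of $D_i$ at the
specialization of $w$. We obtain
\[
\tau:W\longrightarrow
\Sigma=\Bigl\{v\in[0,\infty)^I:\ \sum_{i\in I_0}v_i=1\Bigr\}.
\]
The same formula defines a continuous map from the compact space $V_k^{\an}$ to
$[0,\infty]^I$, and $W$ is the preimage of $\Sigma$. Hence $\tau$ is proper.
\end{para}

\begin{para}\label{stars}
For $J\subset I$ meeting $I_0$, the \emph{face} $\sigma_J$ and its \emph{star}
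$\St_J$ are
\[
\sigma_J=\{v\in\Sigma: v_i>0\Leftrightarrow i\in J\},\qquad
\St_J=\{v\in\Sigma: v_i>0\text{ for all }i\in J\}.
\]
Stars are open, and $\St_J\cap\St_{J'}=\St_{J\cup J'}$. We recall an elementary
fact \cite[8.1.4]{ks}. If a sheaf on a simplex is constant on each open face,
then on the open star of a face it has no higher cohomology, and its sections
there map bijectively to its stalk at any point of that face. No finiteness
condition on the stalks is involved.

The map $v\mapsto v/\sum_Iv_i$ identifies $\Sigma$ with an open union of open
faces of a simplex, compatibly with faces and stars. Extending by zero, we get
the same fact on $\Sigma$. Consequently, if $\mathcal F$ is a bounded below
complex on $\Sigma$ whose cohomology sheaves are constant on each face, then
\[
\mathbb H^q(\St_J,\mathcal F)\xrightarrow{\ \sim\ }\mathcal H^q(\mathcal F)_y
\qquad\text{for all }y\in\sigma_J.\tag{$*$}
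\]
\end{para}

\begin{thm}\label{constr}
The sheaves $R^q\tau_*\Omega^\bullet_W$ are constant of finite rank on each face
of $\Sigma$. If $P_1,P_2\subset\Sigma$ are closed unions of faces, then
$H^q(\tau^{-1}(P_1-P_2))$ is finite dimensional for all $q$.
\end{thm}

\begin{proof}
Put $\mathcal F=R\tau_*\Omega_W^\bullet$.

(i) \emph{Constancy on $\sigma_J$.} Choose $j_0\in J\cap I_0$, put
$J'=J-\{j_0\}$, and use the $v_i$ with $i\ne j_0$ as coordinates on $\Sigma$. Then
$\sigma_J$ is a convex open subset of $\mathbb R^{J'}$. By a \emph{box} we mean a
non-empty product $Q$ of bounded open intervals with rational end points whose
closure lies in $\sigma_J$. For small rational $\delta>0$, the set
$Q_\delta=Q\times[0,\delta)^{I-J}$ is an open subset of $\St_J$. We claim that
for such $\delta$ and every box $Q'\subset Q$ the map
\[
H^q(\tau^{-1}Q_\delta)\longrightarrow H^q(\tau^{-1}Q'_\delta)\tag{$**$}
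\]
is bijective. The sets $Q'_\delta$ with $y\in Q'$ form a fundamental system of
neighbourhoods of a point $y\in Q$. So the claim implies that the constant sheaf
with value $\varinjlim_\delta H^q(\tau^{-1}Q_\delta)$ maps isomorphically to
$\mathcal H^q(\mathcal F)|_Q$. Then $\mathcal H^q(\mathcal F)$ is locally constant
on the convex set $\sigma_J$, hence constant.

By \ref{germs}(a), we may prove $(**)$ for the corresponding rigid spaces. By
the \v Cech spectral sequence we may intersect them with $\mathfrak U_k$, where
$\mathfrak U$ is the $\pi$-adic completion of a chart. We may assume $J\subset L$,
since otherwise both intersections are empty. The subscheme
$\{x_j=0,\ j\in J\}$ of $S_L$ is the affine space $\mathbb A^{L-J}_{\bar k}$. Its
preimage in $\mathfrak U$ is \'etale over it, so it lifts to an affine formal
scheme $\mathfrak B$ \'etale over $\mathfrak A=\Spf R\langle x_l:l\in L-J\rangle$.
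Now $\mathfrak U$ and $\mathfrak B\times_{\mathfrak A}\widehat S_L$ are \'etale
over $\widehat S_L$ and agree over this subscheme. Their formal completions
along it are therefore isomorphic over $\widehat S_L$. A tube depends only on
the formal completion \cite[Proposition 1.3]{bervan}, so
\[
\{w\in\mathfrak U_k:|x_j(w)|<1\text{ for }j\in J\}\ \cong\
\Bigl\{(b,(x_j)_{j\in J}):b\in\mathfrak B_k,\ |x_j|<1,
\prod_{l\in L\cap I_0}x_l=\pi\Bigr\},
\]
compatibly with all the functions $x_l$. Over $Q_\delta$ we solve the equation for
$x_{j_0}$. The condition $|x_{j_0}|<1$ is then automatic, because
$Q_\delta\subset\St_J$. We find
\[
\tau^{-1}(Q_\delta)\cap\mathfrak U_k\ \cong\ B\times A(Q).
\]
Here $B\subset\mathfrak B_k$ is defined by $|x_l|>|\pi|^\delta$ for
$l\in(L\cap I)-J$, and $A(Q)$ is the product of open annuli in the variables
$x_j$, $j\in J'$, given by $Q$. Passing to $Q'$ only shrinks the annuli. So
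$(**)$ follows from Lemma \ref{annuli}, applied to one variable at a time.

(ii) \emph{Finite rank.} Let $y\in\sigma_J$. By (i) we may apply $(*)$ to
$\mathcal F$. By proper base change, it says that
\[
H^q(\tau^{-1}\St_J)\longrightarrow H^q(\tau^{-1}(y))=\mathcal H^q(\mathcal F)_y
\]
is bijective. As $\tau$ is proper, $\tau^{-1}(y)$ is compact and has a countable
fundamental system of neighbourhoods. Proposition \ref{criterion} shows that
$\mathcal H^q(\mathcal F)_y$ is finite dimensional.

(iii) Let $\mathcal F'$ be the extension by zero of $\mathcal F|_{P_1}$. By proper
base change, $H^q(\tau^{-1}(P_1-P_2))=\mathbb H^q(\Sigma-P_2,\mathcal F')$. By (i),
(ii) and $(*)$, the complex $\mathcal F'$ has finite dimensional cohomology on
every star. The open set $\Sigma-P_2$ is a finite union of stars, and
intersections of stars are stars. The \v Cech spectral sequence ends the proof.
\end{proof}

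\section{The finiteness theorem}

\begin{thm}[de Jong {\cite[6.5]{dejong}}]\label{alter}
Let $Y$ be an integral flat projective $R$-scheme, and $Y'\subsetneq Y$ a closed
subset containing the closed fibre. There exist a complete discrete valuation
ring $R'$ finite over $R$, a strictly semi-stable pair $(V,D)$ over $R'$ with $V$
integral and projective, and a surjective generically finite $R$-morphism
$\phi:V\to Y$ such that $\phi^{-1}(Y')=D$ as sets.
\end{thm}

\begin{para}\label{basic}
Let $G=\Spec k[x_1^{\pm1},\dots,x_m^{\pm1}]$. Call a subset of $G^{\an}$
\emph{basic} if it has the form
\[
E=\{|f_1|,\dots,|f_s|\le|f_0|\},
\]
where the $f_j$ are non-zero Laurent polynomials, and every monomial occurring in
one of them is itself, up to a scalar, among $f_0,\dots,f_s$. In particular the
$f_j$ have no common zero. Basic sets are closed. The intersection of the basic
sets given by $(f_i)$ and $(g_j)$ is the basic set given by $(f_ig_j)$.

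Let $\mathcal C$ be the class of sets $X-U$, where $X$ and $U$ are finite unions
of basic sets. It is stable under intersection with basic sets.
\end{para}

\begin{lem}\label{stable}
(a) Every $T\in\mathcal C$ is stable under multiplication by some open subgroup
$\Lambda$ of $G(k)$.

(b) If $X,U\subset\mathbb A^{m,\an}$ are compact domains, then
$(X-U)\cap G^{\an}\in\mathcal C$.
\end{lem}

\begin{proof}
(a) It suffices to treat a basic set $E$. For $0<\eta<1$ consider the group
$\Lambda=\{\lambda:|\lambda_i-1|\le\eta\text{ for all }i\}$. Its elements satisfy
$|\lambda^\nu-1|\le\eta$ for all $\nu\in\mathbb Z^m$. On $E$, every term of every
$f_j$ is bounded by $C|f_0|$ for some constant $C$. If $C\eta<1$, it follows that
$|f_j(\lambda x)-f_j(x)|<|f_0(x)|$ for $x\in E$, $\lambda\in\Lambda$ and
$0\le j\le s$. Hence $\lambda E\subset E$.

(b) By the Gerritzen--Grauert theorem \cite[7.3.5]{bgr}, a compact domain is a
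finite union of rational subdomains $\{|f_1|,\dots,|f_s|\le|f_0|\}$ of a polydisc
$\{|ax_1|,\dots,|ax_m|\le1\}$, with $a\in k^*$. Small perturbations of the $f_j$
do not change such a subdomain, so we may take them to be non-zero polynomials.
On the subdomain $|f_0|$ is bounded away from zero. For small $c\in k^*$ we may
therefore add the conditions $|cx^\nu|\le|f_0|$, where $x^\nu$ runs through the
monomials occurring in the $f_j$. So the subdomain meets $G^{\an}$ in an
intersection of two basic sets.
\end{proof}

\begin{pro}\label{generic}
For every $T\in\mathcal C$ there is a non-zero Laurent polynomial $b$ such that
$H^q(T)\to H^q(T\cap\{b\ne0\})$ has finite rank for all $q$.
\end{pro}

\begin{proof}
Each of the finitely many basic sets $E$ used to define $T$ gives a morphism
$(f_0:\dots:f_s):G\to\mathbb P^{s(E)}_R$. Let $Y_0$ be the closure of the graph of
these morphisms in $\mathbb P^m_R\times\prod_E\mathbb P_R^{s(E)}$. It is integral
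and contains $G$ as an open subscheme. Let $C_E\subset Y_0$ be the closed
subscheme cut out by $\pi$ and the zeroth coordinate of $\mathbb P_R^{s(E)}$. A
point of $G^{\an}$ lies in $E$ exactly when its specialization lies outside
$C_E$. Let $Y$ be the blow-up of $Y_0$ in the product of the ideals of the $C_E$;
it has the same generic fibre as $Y_0$.

Apply Theorem \ref{alter} to $Y$ and $Y'=Y-G$, and use the notation of
\ref{pair} for the resulting pair $(V,D)$. We get a morphism
$\phi:W\to G^{\an}$. Here we view $W$ over $k$; this affects neither its de Rham
complex nor finite dimensionality. The preimage of $C_E$ in $V$ is a Cartier
divisor supported in the closed fibre. Its support is thus
$\bigcup_{i\in I_E}D_i$ for some $I_E\subset I_0$, and
\[
\phi^{-1}(E)=\tau^{-1}\{v\in\Sigma:v_i=0\text{ for all }i\in I_E\}.
\]
Hence $\phi^{-1}T=\tau^{-1}(P_1-P_2)$ for closed unions of faces $P_1,P_2$. By
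Theorem \ref{constr}, $H^q(\phi^{-1}T)$ is finite dimensional.

Since $k$ has characteristic zero, there is a $b\ne0$ such that $\phi$ is finite
\'etale, of some degree $e\ge1$, over $\{b\ne0\}$. Over this set
$R\phi_*=\phi_*$, and $e^{-1}$ times the trace is a map of complexes left inverse
to $\Omega^\bullet\to\phi_*\Omega^\bullet$. Restricting to $T'=T\cap\{b\ne0\}$, we
see that $H^q(T')\to H^q(\phi^{-1}T')$ is injective. Its composite with
$H^q(T)\to H^q(T')$ factors through $H^q(\phi^{-1}T)$, so the latter map has
finite rank.
\end{proof}

\begin{thm}\label{torus}
For every $T\in\mathcal C$ and every $q$, the space $H^q(T)$ is finite dimensional.
\end{thm}

\begin{proof}
We use induction on $q$, for all $T\in\mathcal C$ at once; for $q<0$ there is
nothing to prove. Take $\Lambda$ as in Lemma \ref{stable} and $b$ as in
Proposition \ref{generic}. Write $b=\sum_{\nu\in S}c_\nu x^\nu$ with all
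$c_\nu\ne0$. The characters $\lambda\mapsto\lambda^\nu$ are linearly independent
on the Zariski dense group $\Lambda$. So the translates $b(\lambda x)$,
$\lambda\in\Lambda$, span the same $k$-vector space as the $x^\nu$, $\nu\in S$.
Choose translates $b_1,\dots,b_l$ and $c\in k^*$ such that each $cx^\nu$ is an
$R$-linear combination of the $b_i$. The basic sets
\[
E_i=\{|cx^\nu|\le|b_i|\text{ for all }\nu\in S\}\ \subset\ \{b_i\ne0\}
\]
cover $G^{\an}$: a point lies in $E_i$ if $|b_i|$ is maximal there among
$|b_1|,\dots,|b_l|$.

The group $\Lambda$ acts by automorphisms on the pair $(G^{\an},T)$. So the
conclusion of Proposition \ref{generic} holds for each $b_i$, and
\[
H^q(T)\longrightarrow\bigoplus_{i=1}^lH^q(T\cap E_i)
\]
has finite rank. By \ref{germs}(c), its kernel has a finite filtration whose
graded pieces are subquotients of the spaces
\[
\bigoplus_{i_0<\dots<i_a}H^{q-a}(T\cap E_{i_0}\cap\dots\cap E_{i_a}),\qquad a\ge1.
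\]
These intersections belong to $\mathcal C$, so the kernel is finite dimensional
by induction.
\end{proof}

\begin{thm}\label{main}
Let $X$ be a smooth quasi-compact dagger space, $U$ a quasi-compact open subspace
and $Z$ a closed subspace. Then $\dim_kH^q_{dR}(X-(U\cup Z))<\infty$ for all $q$.
\end{thm}

\begin{proof}
The \v Cech spectral sequence of a finite affinoid covering reduces us first to
separated $X$, and then to affinoid $X$. By Lemma \ref{compare}, after a change
of notation, we must show that $H^q(T)$ is finite dimensional for
$T=X-(U\cup Z)$. Now $U\subset X$ are compact domains in a smooth analytic space
$M$, and $Z$ is as in \ref{compare}(2). It suffices to find, for each $y\in M$,
an affinoid neighbourhood $N_y$ such that the assertion holds whenever
$X\subset N_y$. Indeed, finitely many $N_y$ cover a general $X$, and
\ref{germs}(c) applies.

Choose an affinoid neighbourhood $N$ of $y$ on which $Z=\{t_1\cdots t_r=0\}$,
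with $dt_1,\dots,dt_r$ independent at $y$. Let $t_{r+1},\dots,t_m$ be the functions
$1+\pi s$, where $s$ runs through a system of affinoid generators of
$\mathcal O(N)$. They have absolute value $1$ on $N$ and generate a dense
subalgebra of $\mathcal O(N)$. After reordering them, $dt_1,\dots,dt_n$ is a basis
of $\Omega^1$ at $y$ for some $n\ge r$. With $N^\circ$ the interior of $N$ in $M$,
define
\[
\Phi=(t_1,\dots,t_n,\ t_{n+1}+w_1,\dots,t_m+w_{m-n}):\
N^\circ\times\mathbb A^{m-n,\an}\longrightarrow\mathbb A^{m,\an},
\]
where the $w_i$ are the coordinates of the second factor. This morphism of smooth
spaces has invertible differential at $(y,0)$, so it is \'etale there
\cite[\S3.5]{beret}. It induces an isomorphism of completed residue fields at
$(y,0)$, because the $t_i(y)$ generate a dense subfield of $\mathcal H(y)$. An
\'etale morphism with this property is a local isomorphism \cite[3.4.1]{beret}.
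So $\Phi$ is an open immersion on some open neighbourhood $O$ of $(y,0)$.

Consider the compact sets $N_y\times\mathbf D$, where $N_y\subset N^\circ$ is an
affinoid neighbourhood of $y$ and $\mathbf D$ is a closed polydisc about $0$ of
radius $|\pi|^j$, $j\ge1$. They form a filtered family with intersection
$\{(y,0)\}$, so one of them lies in $O$. Fix it, and suppose $X\subset N_y$. Let
$\widetilde T$ be the preimage of $T$ in $N_y\times\mathbf D$. The projection and
the zero section make $H^q(T)$ a direct summand of $H^q(\widetilde T)$. The last
$m-r$ components of $\Phi$ have absolute value $1$ on $N_y\times\mathbf D$, so
\[
\Phi(\widetilde T)=
\bigl(\Phi(X\times\mathbf D)-\Phi(U\times\mathbf D)\bigr)\cap G^{\an}.
\]
This set belongs to $\mathcal C$ by Lemma \ref{stable}(b). By Theorem \ref{torus},
$H^q(\widetilde T)\cong H^q(\Phi(\widetilde T))$ is finite dimensional.
\end{proof}

\begin{cor}\label{rigid}
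If $Y$ is a $\bar k$-scheme of finite type, then $\dim_kH^q_{rig}(Y/k)<\infty$
for all $q$.
\end{cor}

\begin{proof}
The spectral sequence of a finite open covering reduces us to separated $Y$, and
then to a closed subscheme $Y$ of $\mathbb A^m_{\bar k}$. Let $X$ be the dagger
unit polydisc and $U\subset X$ the tube of $\mathbb A^m_{\bar k}-Y$, which is
quasi-compact. Then $X-U$ is the tube of $Y$ in the dagger projective space. By
\cite[5.1]{gkdag}, its de Rham cohomology is $H^*_{rig}(Y/k)$. Apply Theorem
\ref{main}.
\end{proof}

\end{document}
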